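\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\graf}{\mathsf{\Gamma}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title{A short proof of Farber's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Knudsen's theorem that ordered configuration spaces of graphs have maximal higher topological complexities once there are enough particles. The argument uses the parity of one winding number and the Lusternik--Schnirelmann category of a torus. Non-planar graphs cost one extra paragraph, since the universal cover of a graph is a tree.
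\end{abstract}

\maketitle

\section{Introduction}

The positions available to $k$ labeled, non-colliding particles on a graph $\graf$ form the configuration space
\[\Conf_k(\graf)=\{(x_1,\ldots,x_k)\in\graf^k : x_1,\ldots,x_k\text{ are distinct}\}.\]
The number of continuous rules needed to steer the particles through $r$ prescribed configurations is measured by the topological complexity $\TC_r$ of this space, defined by Farber for $r=2$ \cite{Farber03} and by Rudyak in general \cite{Rudyak}.

Farber conjectured that, for large $k$ and $r=2$, this invariant is twice the number $m(\graf)$ of essential vertices, meaning those of valence at least $3$ \cite{Farber05}. He proved this for trees, and further cases followed in \cite{LRM,AGH}. Knudsen then established the following result, first for planar graphs \cite[Thm.~1.1]{Knudsen21} and later for all graphs \cite{Knudsen22}. Our purpose is to give a simpler proof.

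\begin{theorem}\label{thm:farber}
If $\graf$ is a connected graph with $m(\graf)\geq2$, planar or not, then
\[\TC_r(\Conf_k(\graf))=rm(\graf)\]
for all $k\geq 2m(\graf)$ and $r\geq1$.
\end{theorem}

The content of the theorem is the lower bound. Earlier proofs extract it from tori in which pairs of particles orbit one another at the essential vertices, and they do so in one of two ways, both streamlined in the survey \cite{Knudsen24}. The planar proof detects the tori in the cohomology of $\Conf_k(\mathbb{R}^2)$ and then expands a product of $rm(\graf)$ zero-divisors. The general proof combines the asphericity of $\Conf_k(\graf)$ with a bound by cohomological dimension due to Grant--Lupton--Oprea \cite{GLO} and Farber--Oprea \cite{FO}. It detects the tori by deforming the configuration space near a vertex and calculating in a free group. The bound of \cite{GLO} also underlies the work of Jankiewicz--Schreve on unordered configurations \cite{JS}.

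We keep the tori and dispense with both sets of tools. A motion planning rule, applied along a loop, is a homotopy between $r$ loops, and this observation reduces the lower bound to the category of a torus (Lemma \ref{lem:tori}). All we then need to know about the graph is that one orbit of two particles has infinite order (Proposition \ref{prop:exchange}). For a planar graph, this holds because symmetry forces the winding number to be odd. For any other graph, a nullhomotopy would lift to a finite tree, which is planar.

Much here is borrowed. The tori go back to \cite{Swiatkowski,Farber05}, and we follow \cite{Knudsen21,Knudsen22,Knudsen24} in pairing the particles in two ways and projecting to $\Conf_2(\graf)$. Lemma \ref{lem:tori} is stated for aspherical spaces in \cite[\S2.2]{Knudsen24}, where it is deduced from \cite{FO}. Our proof of it is the idea of \cite{GLO}, which rests on Fox's one-dimensional category \cite{Fox}, carried out directly on a torus, where asphericity is not needed. The statement of Proposition \ref{prop:exchange} is also known (see \cite{Knudsen22}). Our contribution is its proof by parity and lifting, together with the resulting short route to the theorem.

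The proof is complete at the end of Section \ref{section:tori}. Like its predecessors, it quotes the standard upper bound. The optional Section \ref{section:upper} proves that bound directly as well.

\subsection{Conventions} Graphs are finite one-dimensional CW complexes. A loop is a map from the unit circle $S^1\subseteq\mathbb{C}$, and homotopies of loops, written $\simeq$, are free. We set $T^n=(S^1)^n$ and denote composition by juxtaposition.

\section{Topological complexity}

We begin with the two invariants involved, normalized to vanish on a point. Let $X$ be a path-connected space.

\begin{definition}
The \emph{category} $\cat(X)$ is the least $n$ such that $X$ is covered by $n+1$ open sets whose inclusions are nullhomotopic. For $r\geq2$, a \emph{motion planner} on $U\subseteq X^r$ is a continuous map $s:U\to X^{[0,1]}$ such that the path $s(x_1,\ldots,x_r)$ is at $x_j$ at time $\frac{j-1}{r-1}$ for each $j$. The $r$th \emph{topological complexity} $\TC_r(X)$ is the least $n$ such that $X^r$ is covered by $n+1$ open sets admitting motion planners. We set $\TC_1=\cat$.
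\end{definition}

We use the classical fact that $\cat(T^n)=n$ \cite[Ch.~1]{CLOT}.

\begin{lemma}\label{lem:tori}
Let $f,g:T^d\to X$ be maps. Suppose that, whenever $a$ and $b$ are loops in $T^d$ with $fa\simeq gb$, both $a$ and $b$ are nullhomotopic. Then $\TC_r(X)\geq rd$.
\end{lemma}
\begin{proof}
Let $r\geq2$, and set $F=f\times g\times\cdots\times g:T^{rd}\to X^r$. Let $s$ be a motion planner on an open set $U\subseteq X^r$, and let $c=(c_1,\ldots,c_r)$ be a loop in $F^{-1}(U)$. The map
\[S^1\times[0,1]\to X,\qquad (z,t)\mapsto s\big(F(c(z))\big)(t)\]
is a homotopy passing through the loops $fc_1,gc_2,\ldots,gc_r$. By hypothesis, every $c_j$ is nullhomotopic, so $c$ is nullhomotopic in $T^{rd}$.

By the lifting criterion, applied to each component of the open set $F^{-1}(U)$, the inclusion $F^{-1}(U)\subseteq T^{rd}$ factors through the universal cover $\mathbb{R}^{rd}$. It is therefore nullhomotopic. Pulling back open covers along $F$ now gives $\TC_r(X)\geq\cat(T^{rd})=rd$.

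For $r=1$, take instead an open set $U$ with nullhomotopic inclusion. Then $fc$ is homotopic to $gb$ for a constant loop $b$, and we conclude in the same way.
\end{proof}

Next, we recall the upper bound. If $\graf$ is connected and $m(\graf)\geq1$, then $\Conf_k(\graf)$ is path-connected \cite{Abrams}: the particles can be gathered on one branch at an essential vertex and then sorted, using two other branches as sidings.

\begin{theorem}[\cite{Swiatkowski,BGRT}]\label{thm:upper}
If $\graf$ is connected and $m(\graf)\geq1$, then $\TC_r(\Conf_k(\graf))\leq rm(\graf)$ for all $k,r\geq1$.
\end{theorem}

Indeed, by \cite[Thm.~0.1]{Swiatkowski}, the unordered configuration space has the homotopy type of a CW complex of dimension at most $m(\graf)$. Hence so does its covering space $\Conf_k(\graf)$, and a connected CW complex of dimension $n$ has $\TC_r\leq rn$ \cite{BGRT}.

\section{Tripods and exchanges}

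A \emph{tripod} in $\graf$ is a subspace $Y$ homeomorphic to the cone on three points. Every essential vertex is the center of arbitrarily small tripods. If $u$, $v$, and $w$ are the ends of $Y$, then two particles can trade places in $Y$ by the three moves
\[(u,v)\rightsquigarrow(w,v)\rightsquigarrow(w,u)\rightsquigarrow(v,u),\]
in each of which one particle crosses the center while the other waits. Parametrize this path by the upper half of $S^1$. On the lower half, repeat it with the two coordinates interchanged. The result is a loop $\epsilon:S^1\to\Conf_2(Y)$, the \emph{exchange loop} of $Y$, with the symmetry
\begin{equation}\label{eq:symmetry}
\epsilon(z)=(x,y)\quad\Longrightarrow\quad\epsilon(-z)=(y,x).
\end{equation}

\begin{proposition}\label{prop:exchange}
Let $\epsilon$ be the exchange loop of a tripod $Y$ in a connected graph $\graf$, and let $a:S^1\to S^1$ be a map. If $\epsilon a$ is nullhomotopic in $\Conf_2(\graf)$, then $\deg a=0$.
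\end{proposition}
\begin{proof}
Suppose first that $\graf$ is planar. Choose any topological embedding $\graf\subseteq\mathbb{C}$, and define $\gamma:\Conf_2(\graf)\to S^1$ by $\gamma(x,y)=(y-x)/|y-x|$. By \eqref{eq:symmetry}, we have $\gamma\epsilon(-z)=-\gamma\epsilon(z)$. The argument of $\gamma\epsilon$ therefore changes by an odd multiple of $\pi$ along the upper half of $S^1$, and by the same amount along the lower half. Thus $\deg(\gamma\epsilon)$ is odd (this is Borsuk's theorem for the circle). Since $\deg(\gamma\epsilon)\deg a=\deg(\gamma\epsilon a)=0$, we have $\deg a=0$.

In general, extend $\epsilon a$ to a map $(h_1,h_2):D^2\to\Conf_2(\graf)$ of the disk. Let $\widetilde\graf$ be the universal covering tree of $\graf$, and let $\ell:Y\to\widetilde\graf$ be a lift of the inclusion of the contractible space $Y$. Lift each $h_i$ to a map $\tilde h_i:D^2\to\widetilde\graf$ agreeing with $\ell h_i$ at one point of $S^1$, and hence on all of $S^1$. The points $\tilde h_1(z)$ and $\tilde h_2(z)$ are always distinct, since their images in $\graf$ are. By compactness, some finite subtree $\mathsf{T}\subseteq\widetilde\graf$ contains $\ell(Y)$ and the images of both lifts. So $(\tilde h_1,\tilde h_2)$ is a nullhomotopy of $\tilde\epsilon a$ in $\Conf_2(\mathsf{T})$, where $\tilde\epsilon=(\ell\times\ell)\epsilon$ is the exchange loop of the tripod $\ell(Y)$. As $\mathsf{T}$ is planar, the first case applies.
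\end{proof}

\begin{remark}
Every non-planar graph has an exchange loop that is nullhomologous in $\Conf_2(\graf)$ \cite[Thm.~8.1]{Knudsen21}, which is what stops the cohomological proof. This causes no difficulty above. A surface bounding the loop need not lift to the universal cover, but a disk must.
\end{remark}

\section{Two tori}\label{section:tori}

We now prove the lower bound, in a form that also applies to smaller numbers of particles (compare \cite[Thm.~7.1]{Knudsen21}).

\begin{theorem}\label{thm:lower}
Let $\graf$ be a connected graph. If $2\leq d\leq m(\graf)$ and $k\geq 2d$, then
\[\TC_r(\Conf_k(\graf))\geq rd.\]
\end{theorem}
\begin{proof}
Choose disjoint tripods $Y_1,\ldots,Y_d$ in $\graf$, with exchange loops $\epsilon_1,\ldots,\epsilon_d$, and distinct points $y_{2d+1},\ldots,y_k$ outside them. Define $f:T^d\to\Conf_k(\graf)$ by
\[f(z_1,\ldots,z_d)=\big(\epsilon_1(z_1),\ldots,\epsilon_d(z_d),y_{2d+1},\ldots,y_k\big).\]
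Let $\sigma$ be the involution of $\Conf_k(\graf)$ that interchanges coordinates $2i$ and $2i+1$ for every $1\leq i<d$, and set $g=\sigma f$. We check that $f$ and $g$ satisfy the hypothesis of Lemma \ref{lem:tori}.

For $1\leq i\leq d$, let $p_i:\Conf_k(\graf)\to\Conf_2(\graf)$ record coordinates $2i-1$ and $2i$. Then $p_if(z)=\epsilon_i(z_i)$, whereas $p_ig$ takes values in
\[Y_{\max(i-1,1)}\times Y_{\min(i+1,d)}.\]
The two indices differ because $d\geq2$, so this product is a contractible subspace of $\Conf_2(\graf)$.

Now let $a=(a_1,\ldots,a_d)$ and $b$ be loops in $T^d$ with $fa\simeq gb$. For each $i$, the loop $\epsilon_ia_i=p_ifa\simeq p_igb$ is nullhomotopic, so $\deg a_i=0$ by Proposition \ref{prop:exchange}. Hence $a$ is nullhomotopic. Applying $\sigma$ to $fa\simeq gb$ gives $ga\simeq fb$, so the same reasoning shows that $b$ is nullhomotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:farber}]
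Take $d=m(\graf)$ in Theorem \ref{thm:lower}, and combine with Theorem \ref{thm:upper}.
\end{proof}

\section{The upper bound}\label{section:upper}

For the reader who prefers not to quote Theorem \ref{thm:upper}, we give a proof that needs no cell complex. It sorts configurations by the number of occupied essential vertices, as in Farber's motion planner for trees \cite{Farber05}. A related argument appears in \cite[\S3.3]{Knudsen24}.

\begin{proof}[Direct proof of Theorem \ref{thm:upper}]
Write $X=\Conf_k(\graf)$, and recall that $X$ is path-connected. A nullhomotopy of $U\subseteq X^r$ provides paths from the $r$ entries of a point of $U$ to a common basepoint, and for $r\geq2$ these concatenate to a motion planner. It therefore suffices to show that $\cat(X^r)\leq rm(\graf)$.

Give every edge length $1$, let $W$ be the set of essential vertices, and put $I=\{1,\ldots,r\}\times W$. For $x=(x^1,\ldots,x^r)\in X^r$ and $s=(j,v)\in I$, let $\rho_s(x)$ be the distance from $v$ to the nearest particle of $x^j$. As $S$ ranges over the subsets of $I$, the sets
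\[Z_S=\{x\in X^r:\rho_s(x)=0\text{ if and only if }s\in S\}\]
cover $X^r$. The components of $\graf\setminus W$ are intervals. On $Z_S$, the essential vertex or interval containing each particle is locally constant, as is the order of the particles of each $x^j$ along each interval. Fixing these data leaves a convex set of positions. Thus $Z_S$ is a topological disjoint union of contractible spaces, and its inclusion in $X^r$ is nullhomotopic.

Let $U_S\supseteq Z_S$ be the open subset of $X^r$ defined by the following conditions:
\begin{enumerate}
\item for $s\in S$, the distance $\rho_s$ is less than $1/2$ and is attained by only one particle;
\item for $t\notin S$, we have $\rho_t>0$ and $\rho_t>\rho_s$ for all $s\in S$.
\end{enumerate}
For each $(j,v)\in S$, slide the particle of $x^j$ nearest to $v$ straight to $v$, at constant speed and in unit time. No collision occurs, since that particle remains the unique nearest one and the open balls of radius $1/2$ about the vertices are disjoint. The label of the sliding particle is locally constant, so we obtain a continuous deformation of $U_S$ into $Z_S$. Hence the inclusion of $U_S$ is nullhomotopic.

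If $S\neq S'$ have the same cardinality, then $U_S\cap U_{S'}=\varnothing$, since $s\in S\setminus S'$ and $t\in S'\setminus S$ would give $\rho_s<\rho_t<\rho_s$ on the intersection. The open sets $\bigcup_{|S|=n}U_S$, for $0\leq n\leq rm(\graf)$, therefore have nullhomotopic inclusions, and they cover $X^r$.
\end{proof}

\end{document}
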